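# Every 0/1 polytope has an extended formulation of size $O((2-\varepsilon)^n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $c<1$ such that every 0/1 polytope in $\mathbb R^n$ has extension complexity $O(2^{cn})$. This answers a question of Hrubeš and Talebanfard. The best previous bound was $O(2^n/n)$. We also show that almost all 0/1 polytopes have extension complexity $2^{n/2}$ up to a polynomial factor, so Rothvoß's counting bound is tight for them.

## 1. Introduction

The *extension complexity* $\operatorname{xc}(P)$ of a polytope $P$ is the least number of facets of a polytope that maps affinely onto $P$. For $V\subseteq\{0,1\}^n$ we trivially have $\operatorname{xc}(\operatorname{conv}V)\le |V|\le 2^n$.

### Previous results

Rothvoß [Rot] showed by counting that some 0/1 polytopes have extension complexity $\Omega(2^{n/2}/\sqrt{n\log n})$. Averkov, Kaibel and Weltge [AKW] showed that a uniformly random 0/1 polytope has extension complexity greater than $2^{n/2}/(9n)$ with probability $1-o(1)$.

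To my knowledge, the best upper bound, for arbitrary and for uniformly random 0/1 polytopes, is the bound $9\cdot 2^n/n$ of [AKW]. Hrubeš and Talebanfard [HT] obtained the same order from a result of [FKPT]. Motivated by the question of whether Rothvoß's bound is tight, they posed the following problem.

> **Problem** [HT, Problem 1]. Can every 0/1-polytope $P$ be expressed as a projection of a polytope with $O(2^{cn})$ facets, for a constant $c<1$?

They solved a relaxed version: for every $V$, some polytope $P$ with $P\cap\{0,1\}^n=V$ has extension complexity $O(2^{n/2})$. This $P$ is in general larger than $\operatorname{conv}V$.

### New results

**Theorem 1.** There is an absolute constant $c<1$ such that $\operatorname{xc}(\operatorname{conv}V)=O(2^{cn})$ for every $V\subseteq\{0,1\}^n$.

**Theorem 2.** Let $V$ contain each point of $\{0,1\}^n$ independently with probability $p=p(n)>0$. With probability $1-o(1)$,
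$$\operatorname{xc}(\operatorname{conv}V)\le n^{O(1)}\min\{2^{n/2}p^{-1/2},\ 2^{2n/3}\}.$$
In particular, by the lower bound of [AKW], almost all 0/1 polytopes have extension complexity $2^{n/2+O(\log n)}$.

Our constant $c$ is extremely close to $1$. We do not determine the optimal worst-case exponent.

### Method and credit

The starting point is the witness method of Babecki, Elling and Ferber [BEF], which builds on Bondarenko and Brodskii [BB]. They show that two vertices of a random 0/1 polytope are non-adjacent by finding *witnesses*: other vertices with the same average. Their sharp clique threshold comes from pairs of distant vertices and from counting long tuples with a prescribed sum.

We use a quantitative form of this idea. If an affine function $\ell$ is nonnegative on $V$, and two $t$-tuples from $V$ have the same sum, then $\ell$ has the same sum on both. So witnesses inherit small slack. We apply this to nearly antipodal pairs (Lemma 7) and to long tuples (Proposition 11). Pigeonhole arguments take the place of randomness, so $V$ can be arbitrary.

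Several other known ideas enter:

- Lemma 5 localizes the neighbourhood inequalities of [HT], using two-level hashing [FKS].
- Sharing one nonnegative factor among many well-separated vertices is an idea from work on low-dimensional polytopes [Sh, KSZ].
- Lemma 9 iterates the Sauer–Shelah lemma in the spirit of [ST].
- Lemma 10 is a container argument resembling Littlestone's mistake-bound algorithm [Lit].

## 2. Conventions

Write $Q=\{0,1\}^n=Q_1\times Q_2$, where $Q_1$ and $Q_2$ have dimensions $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. A *rectangle* is a set $A\times B$ with $A\subseteq Q_1$ and $B\subseteq Q_2$. Let $\mu$ denote the uniform measure on any of these three cubes. A subset $X$ of any of them is *$\alpha$-dense* if $\mu(X)\ge 2^{-\alpha n}$. The *oscillation* of a function on a finite set is its maximum minus its minimum.

The parameters $\alpha,\beta,\gamma,\delta$ are small positive constants, and $n$ is sufficiently large in terms of them. Exponents in $n^{O(1)}$ are absolute.

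Fix $V\subseteq Q$. An affine function is *valid* if it is nonnegative on $V$. A *dictionary* on $W\subseteq V$ is a finite set of nonnegative functions on $W$, extended by zero to $V$. It *generates* a function if the restriction of that function to $W$ is a nonnegative combination of its members.

**Lemma 3.** If a dictionary $\mathcal D$ on $V$ generates every affine function that is strictly positive on $V$, then $\operatorname{xc}(\operatorname{conv}V)\le|\mathcal D|$.

*Proof.* We may assume $|V|\ge2$. A finitely generated cone is closed, so $\mathcal D$ generates every valid function. Hence the slack matrix of $\operatorname{conv}V$ has nonnegative rank at most $|\mathcal D|$. By Yannakakis' theorem [Yan], this rank equals the extension complexity. ∎

We use the following standard facts. Here $H$ is the binary entropy function.

- **(F1)** At most $2^{2n^2}$ subsets of $Q$ have the form $\{\ell<0\}$ with $\ell$ affine.
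- **(F2)** If $X,Y\subseteq\{0,1\}^m$ are at Hamming distance at least $r$, then $\mu(X)\mu(Y)\le e^{-r^2/m}$. This follows from the bounded differences inequality applied to $\operatorname{dist}(\cdot,X)$.
- **(F3)** For $\rho\le1/2$, we have $\sum_{i\le\rho m}\binom mi\le2^{H(\rho)m}$.
- **(F4)** (Sauer–Shelah.) If $X\subseteq\{0,1\}^m$ has more than $\sum_{i\le k}\binom mi$ points, then it projects onto $\{0,1\}^I$ for some set $I$ of more than $k$ coordinates.
- **(F5)** A ball of radius $r$ in an $m$-dimensional normed space contains an $\eta$-net of size at most $(1+2r/\eta)^m$.

## 3. An exchange lemma and random polytopes

A partition *isolates* a set $S$ if each part contains at most one element of $S$.

**Lemma 4.** Let $|\Omega|\le2^n$ and $s\ge1$. Let $\mathcal S$ be a family of at most $2^{2n^2}$ subsets of $\Omega$, each of size at most $s$. There is a family $\mathcal P$ of at most $n^{O(1)}s$ subsets of $\Omega$ such that each $S\in\mathcal S$ is isolated by some partition of $\Omega$ into members of $\mathcal P$.

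*Proof.* We may assume $s\le2^n$. Put $m=4n^2+1$, and colour $\Omega$ at random with $\lceil s\rceil$ colours. A given $S\in\mathcal S$ has $m$ elements of one colour with probability at most $2^n/m!<2^{-2n^2}$. Fix a colouring for which this happens for no $S$.

Label the elements of $\Omega$ by distinct integers in $[0,2^n)$. For each colour class and each of the first $nm^2$ primes, split the class according to the residues of the labels. Let $\mathcal P$ consist of all resulting sets. Then $|\mathcal P|\le n^{O(1)}s$.

Fix $S$ and a colour. The product of the positive differences between the labels of the elements of $S$ of that colour is less than $2^{nm^2}$. So one of our primes does not divide it. Splitting each colour class by such a prime isolates $S$. ∎

**Lemma 5 (exchange).** Let $W\subseteq A\times B$, where $A\times B$ is a rectangle, and let $s\ge1$. There is a dictionary on $W$ of size at most $n^{O(1)}s\,2^{n/2}$ that generates every function $f(a)+g(b)$ such that:

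- $f$ and $g$ are affine, and $f(a)+g(b)\ge0$ on $W$;
- $f$ is negative on at most $s$ points of $A$, and $g$ is negative on at most $s$ points of $B$.

*Proof.* Write $f=f^+-f^-$ and $g=g^+-g^-$ for the positive and negative parts. Then
$$f(a)+g(b)=\big(g^+(b)-f^-(a)\big)+\big(f^+(a)-g^-(b)\big).$$
Both brackets are nonnegative on $W$. For example, if $f(a)<0$ and $(a,b)\in W$, then $g(b)\ge f^-(a)$. By symmetry it suffices to generate the first bracket, which we call $h$.

By (F1), Lemma 4 applies to the sets $A\cap\{f<0\}$ of size at most $s$. Let $\mathcal P$ be the resulting family. For $v\in A$ put $N(v)=\{b:(v,b)\in W\}$. Take the indicator functions, restricted to $W$, of the sets
$$P\times\{b\}\quad\text{and}\quad(P\setminus\{v\})\times N(v),\qquad P\in\mathcal P,\ b\in B,\ v\in P.$$
There are at most $|\mathcal P|(|A|+|B|)$ of these.

Given $f$ and $g$, partition $A$ into members of $\mathcal P$ so as to isolate $A\cap\{f<0\}$. Consider a part $P$. If $f\ge0$ on $P$, then $h=\sum_b g^+(b)\mathbf 1_{P\times\{b\}}$ on $P\times B$. Otherwise let $v$ be the unique point of $P$ with $f(v)<0$. On $W\cap(P\times B)$ we have
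$$h=f^-(v)\,\mathbf 1_{(P\setminus\{v\})\times N(v)}+\sum_{b\in B}\big(g^+(b)-f^-(v)\mathbf 1_{N(v)}(b)\big)\,\mathbf 1_{P\times\{b\}}.$$
All coefficients are nonnegative, since $h(v,b)\ge0$ for $b\in N(v)$. ∎

**Proof of Theorem 2.** Put $s=\sqrt{2n^2/p}$. A fixed set of at least $s^2$ points misses $V$ with probability at most $e^{-2n^2}$. By (F1), with probability $1-o(1)$, every valid function is negative on at most $s^2$ points of $Q$. We show that this implies $\operatorname{xc}(\operatorname{conv}V)\le n^{O(1)}s\,2^{n/2}$.

The bound is trivial if $s\ge|Q_1|$. Otherwise let $\ell=f(a)+g(b)$ be valid, and let $m$ be the least number such that $f\le m$ on more than $s$ points of $Q_1$. Then $f-m$ is negative on at most $s$ points. Since $\ell<0$ on $\{f\le m\}\times\{g+m<0\}$, the function $g+m$ is also negative on at most $s$ points. Lemmas 5 and 3 give the bound.

For $p\ge2^{-n/3}$ this proves the theorem. For $p<2^{-n/3}$, Markov's inequality gives $|V|\le n2^{2n/3}$ with probability $1-o(1)$. ∎

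## 4. Witness sets

Let $\mathcal W(\alpha)$ be the set of vectors with entries in $\{-1,0,1\}$ and at most $2\sqrt\alpha\,n$ nonzero entries. Their length is the dimension of the cube under discussion. For small $\alpha$, (F3) gives
$$|\mathcal W(\alpha)|\le2^{(H(2\sqrt\alpha)+2\sqrt\alpha)n}\le2^{\alpha^{1/3}n}.\tag{1}$$

**Lemma 6.** Let $\alpha$ be small, and let $X$ be an $\alpha$-dense subset of $Q$, $Q_1$ or $Q_2$.

(a) The points of that cube outside $X+\mathcal W(\alpha)$ have measure at most $2^{-2\alpha n}$.

(b) If $Y$ is an $\alpha$-dense subset of the same cube, then $\{x\in X:x+w\in Y\}$ is $\alpha^{1/4}$-dense for some $w\in\mathcal W(\alpha)$.

*Proof.* The points in (a) are at distance more than $2\sqrt\alpha\,n$ from $X$. By (F2), their measure is at most $2^{\alpha n}e^{-4\alpha n}\le2^{-2\alpha n}$.

Hence $Y\cap(X+\mathcal W(\alpha))$ has measure at least $2^{-\alpha n}-2^{-2\alpha n}\ge2^{-2\alpha n}$. By (1), some $Y\cap(X+w)$ has measure at least $2^{-(2\alpha+\alpha^{1/3})n}\ge2^{-\alpha^{1/4}n}$. ∎

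The next lemma says that if a valid function is small on a dense subset of $V$, then it is small on a dense set from a short list that depends only on $V$.

**Lemma 7 (witnesses).** For small $\alpha$, there is a family $\mathcal Z(\alpha)$ of at most $2^{\alpha^{1/3}n}$ subsets of $V$, each $\alpha^{1/4}$-dense, with the following property. If $\ell$ is valid and $V\cap\{\ell\le1\}$ is $\alpha$-dense, then $0\le\ell\le2$ on some $Z\in\mathcal Z(\alpha)$.

*Proof.* Let $\mathbf e$ be the all-ones vector. For $w\in\mathcal W(\alpha)$ put
$$Z_w=\{z\in V:\mathbf e-w-z\in V\}.$$
Let $\mathcal Z(\alpha)$ consist of those $Z_w$ that are $\alpha^{1/4}$-dense.

Given $\ell$, apply Lemma 6(b) to $F=V\cap\{\ell\le1\}$ and $\mathbf e-F$. We get $w$ such that the points $x\in F$ with $x'=\mathbf e-w-x\in F$ form an $\alpha^{1/4}$-dense set. This set lies in $Z_w$, so $Z_w\in\mathcal Z(\alpha)$.

Fix one such pair $x,x'$. For any $z\in Z_w$, the point $z'=\mathbf e-w-z$ lies in $V$, and $z+z'=x+x'$. Therefore $0\le\ell(z)\le\ell(z)+\ell(z')=\ell(x)+\ell(x')\le2$. ∎

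To prove Theorem 1 we compare two low quantiles of $\ell$ on $V$. Section 5 treats the case where their ratio is bounded, and Section 6 the case where it is large.

## 5. Comparable quantiles

**Proposition 8.** Let $R\ge1$ be an integer and put $\theta=32^{-8R-1}$. For all sufficiently small $\delta$, there is a dictionary on $V$ of size at most $2^{(1-\delta)n}$ that generates every valid $\ell$ with
$$|V\cap\{\ell\le1\}|\ge2^{(1-\delta)n}\quad\text{and}\quad|V\cap\{\ell<1/R\}|\le2^{(1-\delta^\theta)n}.\tag{2}$$

*Proof.* Put $\varepsilon=1/(2R)$ and
$$\alpha_0=\delta^{1/4},\qquad\alpha_{j+1}=\alpha_j^{1/32},\qquad\beta_j=\alpha_j^{1/2},\qquad\gamma_j=\alpha_j^{1/8}.$$
We only use indices $j\le8R$, so all these numbers tend to $0$ with $\delta$. Note that $\gamma_j^{1/4}=\alpha_{j+1}$ and $\gamma_j\le\gamma_{8R}=\delta^\theta$.

**Step 1: lists that do not depend on $\ell$.** We define families $\mathcal X_j$ of pairs $(X,Y)$, where $X\subseteq Q_1$ and $Y\subseteq Q_2$ are $\alpha_j$-dense.

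For each $Z\in\mathcal Z(\delta)$, choose a largest section $X=\{a:(a,b_0)\in Z\}$ and a largest section $Y=\{b:(a_0,b)\in Z\}$. Both are $\alpha_0$-dense by averaging. These pairs form $\mathcal X_0$.

To form $\mathcal X_{j+1}$, take any $(X,Y)\in\mathcal X_j$ and any $w\in\mathcal W(\gamma_j)$. Replace either $X$ by $X\cap(X-w)$, or $Y$ by $Y\cap(Y-w)$. Keep the new pair if both of its sets are $\alpha_{j+1}$-dense.

By (1), each step multiplies the size of the list by at most $2\cdot2^{\alpha_j^{1/24}n}$. Induction gives
$$|\mathcal X_j|\le2^{\alpha_jn}.\tag{3}$$

**Step 2: concentration.** Let $\ell=f(a)+g(b)$ be valid and satisfy (2). Say that $f$ is *$j$-concentrated* on $X$ if there is a closed interval of length $\varepsilon$ that contains $f(a)$ for all but at most $2\cdot2^{-\gamma_jn}|Q_1|$ points $a\in X$. Define the same notion for $g$, using $Q_2$.

We claim that, for some $j\le8R$ and some $(X,Y)\in\mathcal X_j$, the function $f$ is $j$-concentrated on $X$ and $g$ is $j$-concentrated on $Y$.

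By Lemma 7, there is a pair in $\mathcal X_0$ on which $f$ and $g$ each have oscillation at most $2$. Start from this pair. Suppose we have reached $(X,Y)\in\mathcal X_j$ and, say, $f$ is not $j$-concentrated on $X$.

Let $m$ be least such that $X^-=X\cap\{f\le m\}$ is $\gamma_j$-dense. Then $X\cap\{f<m\}$ is not $\gamma_j$-dense. Since $f$ is not $j$-concentrated, $X^+=X\cap\{f>m+\varepsilon\}$ must be $\gamma_j$-dense.

Lemma 6(b) gives $w\in\mathcal W(\gamma_j)$ such that $\{a\in X^-:a+w\in X^+\}$ is $\alpha_{j+1}$-dense. Put $X'=X\cap(X-w)$, so that $(X',Y)\in\mathcal X_{j+1}$. The difference $f(a+w)-f(a)$ does not depend on $a$, and it exceeds $\varepsilon$. Thus
$$\max_{X'}f<\max_Xf-\varepsilon,\qquad\min_{X'}f\ge\min_Xf.$$
Each step therefore lowers the sum of the two oscillations by more than $\varepsilon$. There are fewer than $4/\varepsilon=8R$ steps, which proves the claim.

**Step 3: the dictionary.** Fix $j\le 8R$ and $(X,Y)\in\mathcal X_j$, and drop the index $j$. Partition $Q_1\cap(X+\mathcal W(\beta))$ into sets $A_w\subseteq X+w$ with $w\in\mathcal W(\beta)$. Partition $Q_2\cap(Y+\mathcal W(\beta))$ similarly into sets $B_{w'}\subseteq Y+w'$.

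By (1), there are at most $2^{2\alpha^{1/6}n}$ rectangles $A_w\times B_{w'}$. The sets $X$ and $Y$ are $\beta$-dense, so by Lemma 6(a) these rectangles miss at most $2\cdot2^{(1-2\beta)n}$ points of $Q$.

Put the following functions into the dictionary:

1. the indicator of each point of $V$ missed by the rectangles;
2. for each set $W=V\cap(A_w\times B_{w'})$, the dictionary of Lemma 5 with $s=4\cdot2^{(1/2-\gamma)n}$;
3. for each such $W$ with $|W|\le5\cdot2^{(1-\gamma)n}$, the indicators of its points.

By (3), all the pairs in $\mathcal X_j$ together contribute at most
$$2^{\alpha n}\Big(2\cdot2^{(1-2\alpha^{1/2})n}+n^{O(1)}2^{(1+2\alpha^{1/6}-\alpha^{1/8})n}\Big)\le2^{(1-\alpha)n}$$
functions. Summing over $j$ gives at most $(8R+1)2^{(1-\delta^{1/4})n}\le2^{(1-\delta)n}$.

**Step 4: generation.** Given $\ell$, take the pair from Step 2. Points missed by its rectangles are handled by item 1. Consider $W=V\cap(A_w\times B_{w'})$.

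Translation changes an affine function by a constant. So there are numbers $m_1,m_2$ such that $f\in[m_1,m_1+\varepsilon]$ on $A_w$ and $g\in[m_2,m_2+\varepsilon]$ on $B_{w'}$, with at most $2\cdot2^{-\gamma n}|Q_1|$ and $2\cdot2^{-\gamma n}|Q_2|$ exceptions, respectively. Both numbers are at most $s$.

If $m_1+m_2\ge0$, then $f-m_1$ and $g+m_1$ are negative only at exceptions. So item 2 generates $\ell$ on $W$.

If $m_1+m_2<0$, then $\ell<2\varepsilon=1/R$ on all but at most $4\cdot2^{(1-\gamma)n}$ points of the rectangle. By (2) and $\gamma\le\delta^\theta$, we get $|W|\le5\cdot2^{(1-\gamma)n}$. So item 3 generates $\ell$ on $W$. ∎

## 6. Separated quantiles

We first show that an affine function which is bounded on a dense set has a low-dimensional integer model on the whole cube. It is essential that the error $C$ does not depend on $\alpha$.

**Lemma 9.** Let $C=2^{27}$, let $\alpha$ be small, and let $Z\subseteq Q$ be $\alpha$-dense. There exist

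- a partition of $Q$ into at most $2^{n/50}$ rectangles, and
- a family $\Psi$ of at most $2^{n/100}$ maps $\psi:Q\to\mathbb Z^m$, where $m\le30\alpha n+1$ and $\|\psi(x)\|_\infty\le4\alpha^{-2}$ for all $x$,

such that every affine $\ell$ with oscillation at most $2$ on $Z$ satisfies the following.

(a) The oscillation of $\ell$ on each rectangle is at most $2C$.

(b) There are $\psi\in\Psi$ and an affine $\lambda:\mathbb R^m\to\mathbb R$ with $|\ell-\lambda\circ\psi|\le C$ on $Q$.

*Proof.* Put $d=25$, so that $C=2^{d+2}$ and
$$\sum_{j\ge d}(2j+3)(2/3)^j=171\,(2/3)^{25}<1/100.\tag{4}$$
Let $r$ be the largest integer with $(2/3)^r\ge20\alpha$. Then $(2/3)^r<30\alpha$ and $2^r\le\alpha^{-2}$. For small $\alpha$ we have $r>d$.

We construct sets $[n]=J_0\supseteq\dots\supseteq J_r$ and maps $v_j:Q\to\mathbb Z^n$, depending only on $Z$, such that
$$|J_j|\le(2/3)^jn,\qquad\operatorname{supp}v_j(x)\subseteq J_j,\qquad\|v_j(x)\|_\infty\le2^j.$$
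Moreover, $k_j(x):=v_j(x)-v_{j+1}(x)$ will be a sum of $2^j$ elements of $Z-Z$.

Start with $v_0(x)=x$, and let $j<r$. If $|J_j|\le20\alpha n$, take $J_{j+1}=J_j$ and $v_{j+1}=v_j$. The size bound holds by the choice of $r$.

Otherwise, let $Z_j$ be a largest subset of $Z$ whose points all agree outside $J_j$. Then
$$|Z_j|\ge2^{|J_j|-\alpha n}>2^{0.95|J_j|}.$$
Since $H(1/3)<0.95$, facts (F3) and (F4) give $I\subseteq J_j$ with $|I|>|J_j|/3$ such that $Z_j$ projects onto $\{0,1\}^I$. Hence $Z_j-Z_j$ projects onto $\{-1,0,1\}^I$, and all its elements are supported on $J_j$.

For each $x$ we can therefore choose a sum $k_j(x)$ of $2^j$ elements of $Z_j-Z_j$ that agrees with $v_j(x)$ on $I$. Put $v_{j+1}=v_j-k_j$ and $J_{j+1}=J_j\setminus I$. This completes the construction.

Now let $\ell$ have oscillation at most $2$ on $Z$, and let $u$ be its linear part. For all $x\in Q$,
$$|u(k_j(x))|\le2^{j+1},\qquad\text{and hence}\qquad|\ell(x)-\ell(v_d(x))|\le2^{d+1}.\tag{5}$$

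*Proof of (a).* By (4), the map $v_d$ takes at most $(2^{d+1}+1)^{|J_d|}\le2^{n/100}$ values. Partition $Q_1$ by the value of $v_d(a,0)$, and $Q_2$ by the value of $v_d(0,b)$. Take the product partition. By (5), each of $\ell(a,0)$ and $\ell(0,b)$ has oscillation at most $C$ on each part. Since $\ell(a,b)=\ell(a,0)+\ell(0,b)-\ell(0,0)$, part (a) follows.

*Proof of (b).* For $d\le j<r$, consider the space of functions $u'\circ k_j$ on $Q$, with $u'$ linear, under the maximum norm. Its dimension is at most $|J_j|$, because $k_j(x)$ is supported on $J_j$. By (F5), its ball of radius $2^{j+1}$ contains a $2^{-j}$-net of size at most $2^{(2j+3)|J_j|}$.

Choose one net element for each $j$, add them, and round the sum pointwise to the nearest integer. By (4), this produces at most $2^{n/100}$ functions $\varphi:Q\to\mathbb Z$. Each satisfies $|\varphi|\le2^{r+1}+1\le4\alpha^{-2}$. Let $\Psi$ consist of the maps
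$$\psi(x)=\big(v_r(x)|_{J_r},\ \varphi(x)\big).$$

We have $\ell(v_d(x))=\ell(v_r(x))+\sum_{d\le j<r}u(k_j(x))$. By (5), some $\varphi$ therefore satisfies
$$|\ell(x)-\ell(v_r(x))-\varphi(x)|\le2^{d+1}+\sum_{j\ge d}2^{-j}+\tfrac12\le C$$
for all $x\in Q$. Finally, $\ell(v_r(x))+\varphi(x)$ is an affine function of $\psi(x)$. ∎

For a set $S$ of vectors, write $jS$ for its $j$-fold sumset, with $0S=\{0\}$.

**Lemma 10 (containers).** Let $\psi:V\to\mathbb Z^m$, let $t\ge1$ be an integer, and let $K>0$. Suppose $|j\psi(V)|\le M$ for all $0\le j\le t$. Let $\mathcal F$ be a family of nonempty subsets of $V$, and put $G_t=\bigcup_{F\in\mathcal F}t\psi(F)$.

Suppose that fewer than $K^t$ tuples $(y_1,\dots,y_t)\in V^t$ satisfy $\sum_i\psi(y_i)\in G_t$. Then there are at most $tM$ subsets of $V$, each of size less than $K$, such that every $F\in\mathcal F$ is contained in one of them.

*Proof.* For $j=t-1,\dots,0$ in turn, and for $\sigma\in j\psi(V)$, define
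$$L_j(\sigma)=\{x\in V:\sigma+\psi(x)\in G_{j+1}\},\qquad G_j=\{\sigma\in j\psi(V):|L_j(\sigma)|\ge K\}.$$
The containers are the sets $L_j(\sigma)$ with $\sigma\notin G_j$. There are at most $tM$ of them, and each has size less than $K$.

By downward induction, every $\sigma\in G_j$ can be extended to a sum in $G_t$ by at least $K^{t-j}$ tuples in $V^{t-j}$. The hypothesis thus gives $0\notin G_0$.

Let $F\in\mathcal F$. We have $0\psi(F)\not\subseteq G_0$ and $t\psi(F)\subseteq G_t$. Take the largest $j$ with $j\psi(F)\not\subseteq G_j$, and choose $\sigma\in j\psi(F)\setminus G_j$. Then $\sigma+\psi(F)\subseteq G_{j+1}$, so $F\subseteq L_j(\sigma)$. ∎

**Proposition 11.** Let $R=12C$, and fix $\theta\in(0,1)$. For all sufficiently small $\delta$, there is a dictionary on $V$ of size at most $2^{(1-\delta/5)n}$ that generates every valid $\ell$ with
$$|V\cap\{\ell\le1\}|\ge2^{(1-\delta^\theta)n}\quad\text{and}\quad|V\cap\{\ell<R\}|\le2^{(1-\delta)n}.\tag{6}$$

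*Proof.* Put
$$\alpha=\delta^{\theta/4},\qquad t=\lceil1/\delta\rceil,\qquad K=2^{(1-\delta/4)n}.$$
The family $\mathcal Z(\delta^\theta)$ has at most $2^{n/100}$ members, all $\alpha$-dense. Apply Lemma 9 to each of them. By Lemma 7, we can assign to every valid $\ell$ satisfying (6) a pair $(Z,\psi)$ for which conclusions (a) and (b) of Lemma 9 hold.

**Step 1: containers for the points of small slack.** Fix $(Z,\psi)$. Let $\mathcal F$ consist of the sets $F_\ell=V\cap\{\ell\le4C\}$, over all $\ell$ assigned to this pair. For $j\le t$,
$$|j\psi(V)|\le(8t\alpha^{-2}+1)^{30\alpha n+1}\le2^{n/100}=:M.$$
The last inequality holds for small $\delta$ because $\delta^{\theta/4}\log(1/\delta)\to0$.

Let $\sigma\in G_t$, in the notation of Lemma 10. Fix one $\ell$ and points $x_1,\dots,x_t\in F_\ell$ with $\sum_i\psi(x_i)=\sigma$. If $y_1,\dots,y_t\in V$ also have $\psi$-sum $\sigma$, then Lemma 9(b) gives
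$$\sum_i\ell(y_i)\le\sum_i\lambda(\psi(y_i))+Ct=\sum_i\lambda(\psi(x_i))+Ct\le6Ct.$$
Since $\ell$ is valid, at least $t/2$ of the $y_i$ satisfy $\ell(y_i)<12C=R$. By (6), there are at most $2^t\,2^{(1-\delta/2)nt}$ such tuples.

Summing over $\sigma\in G_t$, and using $\delta t\ge1$, we get at most
$$M\,2^t\,2^{(1-\delta/2)nt}\le M\,2^t\,2^{-n/4}K^t<K^t$$
tuples in all. So Lemma 10 applies.

Doing this for every $(Z,\psi)$ gives a list of at most $t\,2^{3n/100}\le2^{n/25}$ pairs $(Z,L)$, with $L\subseteq V$ and $|L|<K$. For every valid $\ell$ satisfying (6), some listed pair has these two properties:

- (i) $\ell$ has oscillation at most $2C$ on each rectangle of the partition belonging to $Z$;
- (ii) $\ell>4C$ on $V\setminus L$.

**Step 2: the dictionary.** Apply Lemma 4 once, with $\Omega=V$ and $s=K$, to the family of all listed sets $L$. Put the indicators of the members of the resulting family $\mathcal P$ into the dictionary. These $n^{O(1)}K$ functions are shared by all listed pairs.

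For each listed $(Z,L)$, fix a partition of $V$ into members of $\mathcal P$ that isolates $L$. For $x\in V$, define:

- $P(x)$, the part containing $x$;
- $\Gamma(x)$, the rectangle containing $x$ in the partition belonging to $Z$;
- $x^*$, the point of $L\cap P(x)$ if there is one, and otherwise $x$ itself.

The *type* of $x$ records $\Gamma(x)$, $\Gamma(x^*)$, and whether $x=x^*$. There are at most $2\cdot2^{n/25}$ types.

Write $x=(a,b)$ and $x^*=(a^*,b^*)$. Add to the dictionary the indicator of every subset of $V$ obtained by prescribing the type and the value of one of $a,b,a^*,b^*$. Over all listed pairs, this adds at most
$$2^{n/25}\cdot2\cdot2^{n/25}\cdot2(|Q_1|+|Q_2|)\le2^{0.6n}$$
functions. The total size is at most $n^{O(1)}K+2^{0.6n}\le2^{(1-\delta/5)n}$.

**Step 3: generation.** Given $\ell$, choose $(Z,L)$ satisfying (i) and (ii). Call a rectangle of its partition *low* if $\ell$ takes a negative value on it. By (i), $\ell<2C$ throughout every low rectangle. By (i) and (ii), if $x\in V\setminus L$, then $\ell>2C$ throughout $\Gamma(x)$. In particular, if $\Gamma(x^*)$ is low, then $x^*\in L$.

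On $V$ we therefore have
$$\ell=\sum_{y\in L:\ \Gamma(y)\text{ low}}\ell(y)\,\mathbf 1_{P(y)}+h,$$
where
$$h(x)=\begin{cases}\ell(x)&\text{if }\Gamma(x^*)\text{ is not low},\\ 0&\text{if }\Gamma(x^*)\text{ is low and }x=x^*,\\ (\ell(x)-2C)+(2C-\ell(x^*))&\text{if }\Gamma(x^*)\text{ is low and }x\ne x^*.\end{cases}$$
The coefficients $\ell(y)$ are nonnegative because $L\subseteq V$. It remains to generate $h$.

The type of $x$ determines which case applies. Note also that $x\ne x^*$ implies $x\notin L$.

- In the first case, either $x=x^*$ or $x\notin L$. Either way, $\ell\ge0$ throughout $\Gamma(x)$.
- In the third case, $\ell-2C\ge0$ throughout $\Gamma(x)$, and $2C-\ell\ge0$ throughout $\Gamma(x^*)$.

Thus on the points of any one type we have $h(x)=\ell_1(x)+\ell_2(x^*)$, where $\ell_1$ and $\ell_2$ are affine and nonnegative on the whole rectangles $\Gamma(x)$ and $\Gamma(x^*)$, respectively.

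If $f(a)+g(b)\ge0$ on a whole rectangle $A\times B$, then it is the sum of the nonnegative functions $f(a)-\min_Af$ and $g(b)+\min_Af$. So on each type, $h$ is a sum of four nonnegative functions, depending only on $a$, $b$, $a^*$ and $b^*$, respectively. The dictionary generates each of them. ∎

## 7. Proof of Theorem 1

Take $R=12C$ and $\theta=32^{-8R-1}$. Fix $\delta>0$ small enough for both Proposition 8 and Proposition 11. All three are absolute constants. We may assume that $n$ is large. We may also assume that $V$ is $\delta$-dense, since otherwise $\operatorname{xc}(\operatorname{conv}V)\le|V|<2^{(1-\delta)n}$.

Let $\ell$ be affine and strictly positive on $V$. Let $\tau_1$ be least such that $V\cap\{\ell\le\tau_1\}$ is $\delta$-dense. Let $\tau_2$ be least such that $V\cap\{\ell\le\tau_2\}$ is $\delta^\theta$-dense. Then $0<\tau_2\le\tau_1$, and by minimality
$$|V\cap\{\ell<\tau_1\}|<2^{(1-\delta)n},\qquad|V\cap\{\ell<\tau_2\}|<2^{(1-\delta^\theta)n}.$$

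If $\tau_1\le R\tau_2$, then $\ell/\tau_1$ satisfies (2). If $\tau_1>R\tau_2$, then $\ell/\tau_2$ satisfies (6). So the union of the dictionaries from the two propositions generates $\ell$. By Lemma 3,
$$\operatorname{xc}(\operatorname{conv}V)\le2^{(1-\delta)n}+2^{(1-\delta/5)n}.$$
This proves Theorem 1 with $c=1-\delta/5$. ∎
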